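\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of the hook fusion procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fusion procedure obtains the diagonal matrix elements of the symmetric group
as limits of products of solutions to the Yang-Baxter equation. Grime showed that
one auxiliary parameter for each principal hook of the Young diagram is enough.
We give a short proof of his theorem which treats all standard tableaux at once.
Regularity follows from the vanishing of one residue and the factor theorem for
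polynomials. Together with a known identity for Jucys-Murphy elements, regularity
then forces the value of the limit. The same proof gives the row and column
procedures, a class of ribbon procedures, and their analogues for Hecke algebras.
\end{abstract}

\section{Introduction}

Fusion is a method of building solutions to the Yang-Baxter equation out of smaller
ones, \cite{KRS}. For the symmetric group it rests on an observation of Jucys
\cite{J1} and Cherednik \cite{C}: a certain product of elementary solutions,
evaluated at the contents of a standard tableau, is a diagonal matrix element of an
irreducible representation. Some factors may have poles at that point, so one
introduces auxiliary parameters and takes a limit. Nazarov proved that the product is
regular when there is one parameter for each row, \cite{N1}, and columns are treated in
\cite{NT}. Grime's \emph{hook fusion procedure}, \cite{Gr1},
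\cite[Theorem 3.1]{Gr3}, uses only one parameter for each principal hook.

Grime's proof follows Nazarov's method. It reduces to one special tableau, reorders
the product, and inserts an idempotent beside each singular factor. To identify the
limit it establishes two divisibility statements, each in three cases and with
further reorderings, and then transfers them to the other tableaux. Molev \cite{Mo}
found a much shorter argument for a different statement, in which the variables are
evaluated one after another. His method has been adapted to other algebras, see
\cite{IMO} and recently \cite{JKLMZ}. It does not give regularity in several
parameters jointly, which is what the hook fusion procedure asserts.

In this article we show that joint regularity can also be proved one box at a time.
We leave the parameter of the last box free and clear its denominators, so that the
product becomes a polynomial in that parameter. The singular denominators correspond
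to distinct roots of this polynomial, and so they cancel. We need no special tableau,
inserted idempotents or divisibility statements. To find the value we use an identity
of Nazarov and Molev, whose short proof we include. Since regularity is already known
at that stage, we can also omit the hook length calculation in Molev's argument.

In Section 2 we fix notation and state the classical facts about the Young basis that
we assume. Section 3 contains the whole proof of the hook fusion procedure. No earlier
fusion theorem is used. In Section 4 we note which other decompositions of a Young
diagram the proof allows, and in Section 5 we carry it over to Hecke algebras.

\section{Background}

\subsection{Diagonal matrix elements}

Let $\Lambda$ be a standard tableau whose shape $\lambda$ is a partition of $n$. If the
entry $p$ lies in row $i$ and column $j$, its \emph{content} is
$c_p=c_p(\Lambda)=j-i$. The irreducible $\C S_n$-module $V_\lambda$ has an invariant
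inner product and an orthonormal \emph{Young basis} $\{v_\Lambda\}$, adapted to the
chain $S_1\subset S_2\subset\dots\subset S_n$. The \emph{diagonal matrix element} of
$\Lambda$ is
\[ F_\Lambda=\sum_{\sigma\in S_n}(v_\Lambda,\sigma v_\Lambda)\,\sigma. \]
Its coefficient at the identity is $1$. The elements
$E_\Lambda=(\dim V_\lambda/n!)\,F_\Lambda$ are the diagonal matrix units for the Young
bases, so they are non-zero, pairwise orthogonal idempotents.

Throughout, $M$ denotes $\Lambda$ with the box containing $n$ removed. We write
$M\to\Gamma$ if $\Gamma$ is a standard tableau obtained from $M$ by adding a box
containing $n$. These tableaux have pairwise different contents $c_n(\Gamma)$. Let
$X_k=(1\,k)+\dots+(k-1\;k)$ be the Jucys-Murphy elements, with $X_1=0$. The branching
rule and the theorem of Jucys \cite{J2} and Murphy \cite{Mu} say that
\begin{equation}\label{young}
E_M=\sum_{M\to\Gamma}E_\Gamma,\qquad
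X_nE_\Gamma=E_\Gamma X_n=c_n(\Gamma)E_\Gamma ;
\end{equation}
see also \cite[Section 2]{Mo}. This is all the representation theory of $S_n$ that we
need.

\subsection{The fusion procedure for the symmetric group}

Take variables $u_1,\dots,u_n$, and for distinct $p$ and $q$ put
\[ f_{pq}=1-\frac{(p\,q)}{u_p-u_q}. \]
Factors with disjoint indices commute. Multiplying out gives, for distinct $p,q,r$,
\begin{align}
f_{pq}f_{pr}f_{qr}&=f_{qr}f_{pr}f_{pq},\label{triple}\\
f_{pq}f_{qp}&=1-(u_p-u_q)^{-2}.\label{inverse}
\end{align}
Let $\Phi_n$ be the product of the $f_{pq}$ over $1\leqslant p<q\leqslant n$, in
lexicographic order. We write $F_\Lambda(z)=F_\Lambda(z_1,\dots,z_n)$ for the rational
function obtained from $\Phi_n$ by the substitution $u_p=z_p+c_p$. Since $f_{pn}$
commutes with $f_{rs}$ whenever $p<r<s<n$, we have
\begin{equation}\label{recursion}
F_\Lambda(z_1,\dots,z_n)=F_M(z_1,\dots,z_{n-1})\,f_{1n}f_{2n}\cdots f_{n-1,n}.
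\end{equation}

A rational function on a vector space is \emph{regular} at a point if it can be
written with a denominator which does not vanish there. Molev's theorem says that
setting $z_1=0$, then $z_2=0$, and so on, turns $F_\Lambda(z)$ into $F_\Lambda$. The
function $z_1/(z_1-z_2)$ shows that such consecutive values may exist without
regularity.

\section{The hook fusion procedure}

The $k$th \emph{principal hook} of $\lambda$ consists of its boxes $(i,j)$ with
$\min(i,j)=k$. Let $\cH_\Lambda\subset\C^n$ be the subspace given by the equations
$z_p=z_q$, for all entries $p,q$ of $\Lambda$ that share a principal hook.

\begin{theorem}[Grime]\label{main}
For every standard tableau $\Lambda$, the restriction of $F_\Lambda(z)$ to
$\cH_\Lambda$ is regular along the line $z_1=\dots=z_n$, and takes the value
$F_\Lambda$ there.
\end{theorem}

The principal hooks divide $\lambda$ into blocks with two properties:
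\begin{itemize}
\item[(a)] boxes on the same diagonal lie in different blocks;
\item[(b)] if $(i+1,j+1)\in\lambda$, then the box $(i,j)$ shares a block with
$(i,j+1)$ or with $(i+1,j)$.
\end{itemize}
For (b), take the first of these neighbours if $i\leqslant j$ and the second otherwise.
By (a), no difference $u_p-u_q$ vanishes identically on $\cH_\Lambda$, so the
restriction in the theorem is defined factor by factor. It depends only on the
differences $z_p-z_q$, so it is enough to work at the origin.

\subsection{Regularity}

\begin{lemma}\label{residue}
Let $u_1,\dots,u_{n-1}$ be distinct numbers, and suppose that $u_r=u_p\pm1$ for some
$p<r<n$. Then $\Phi_n$, as a function of $u_n$, has no pole at $u_n=u_p$.
\end{lemma}

\begin{proof}
Put $K_a=f_{a,a+1}\cdots f_{a,n-1}$ and $L_a=f_{n-1,n}\cdots f_{a+1,n}$, where empty
products are $1$. Then $\Phi_n=(K_1f_{1n})\cdots(K_{n-1}f_{n-1,n})$. We have
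\begin{equation}\label{slide}
K_af_{an}L_a=L_af_{an}K_a=L_{a-1}K_a.
\end{equation}
Indeed, for $s=n-1,\dots,a+1$ in turn, reverse the three middle factors
$f_{as}f_{an}f_{sn}$ by (\ref{triple}), and commute $f_{sn}$ and $f_{as}$ outwards past
the factors not yet used. Starting from $L_{n-1}=1$ and applying (\ref{slide}) for
$a=n-1,\dots,p+1$, we obtain
\[ \Phi_n=(K_1f_{1n})\cdots(K_{p-1}f_{p-1,n})\cdot K_pf_{pn}L_p\cdot
   K_{p+1}\cdots K_{n-1}. \]
The only factor with a pole at $u_n=u_p$ is $f_{pn}$. This pole is simple, with residue
$(p\,n)$. When $u_n=u_p$ we have $(p\,n)f_{sn}=f_{sp}\,(p\,n)$ for $p<s<n$. Hence, by
(\ref{inverse}), the residue of $K_pf_{pn}L_p$ is
\[ f_{p,p+1}\cdots f_{p,n-1}\cdot f_{n-1,p}\cdots f_{p+1,p}\cdot(p\,n)
   =\prod_{p<s<n}\bigl(1-(u_p-u_s)^{-2}\bigr)\cdot(p\,n). \]
The factor with $s=r$ is zero.
\end{proof}

The case $n=3$ is \cite[Lemma 2.1]{N1}, on which the proofs of Nazarov and Grime are
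built. The hypothesis has the same form as the wheel conditions in the shuffle algebras
of Feigin and Odesskii, see \cite{Ne}.

We now prove slightly more than the first statement of Theorem \ref{main}, by leaving
$z_n$ free.

\begin{proposition}\label{regular}
The restriction of $F_\Lambda(z)$ to $\cH_M\times\C$ is regular at the origin. Hence so
is its restriction to the subspace $\cH_\Lambda\subset\cH_M\times\C$, and the two values
agree.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $\cO$ be the integral domain
of rational functions on $\cH_M$ that are regular at the origin. By (\ref{recursion}),
\[ P(z_n):=F_\Lambda(z)\prod_{p<n}(u_n-u_p)
   =F_M(z_1,\dots,z_{n-1})\prod_{p<n}^{\longrightarrow}\bigl(u_n-u_p+(p\,n)\bigr). \]
By the induction hypothesis, the coefficient of each permutation in $P$ lies in the
polynomial ring $\cO[z_n]$.

Let $D$ be the set of entries $p<n$ on the same diagonal as $n$, and take $p\in D$.
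By (b), some entry $r$ directly to the right of $p$, or directly below it, lies in the
same block as $p$. Then $p<r<n$, and $u_r=u_p\pm1$ on $\cH_M$. By (a), the numbers
$u_1,\dots,u_{n-1}$ are distinct at a generic point of $\cH_M$. Since
$u_n-u_p=z_n-z_p$, Lemma \ref{residue} gives $P(z_p)=0$.

By (a) again, the roots $z_p$, $p\in D$, are distinct elements of $\cO$. So the factor
theorem gives $P=Q\cdot\prod_{p\in D}(z_n-z_p)$, where the coefficients of $Q$ lie in
$\cO[z_n]$. Therefore
\[ F_\Lambda(z)=Q\cdot\prod_{p<n,\ p\notin D}(z_n-z_p+c_n-c_p)^{-1}, \]
and this is regular at the origin because $c_p\neq c_n$ in every factor.
\end{proof}

\begin{example}
Take
\[ \Lambda=\begin{array}{|c|c|c|}\hline 1&4&5\\ \hline 2&6&8\\ \hline 3&7&9\\ \hline
   \end{array}\ . \]
The space $\cH_M$ has coordinates $x=z_1=\dots=z_5$ and $y=z_6=z_7=z_8$, and
$D=\{1,6\}$. The relations $u_4=u_1+1$ and $u_8=u_6+1$ give $P(x)=0$ and $P(y)=0$. So
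$P(z_9)$ is divisible by $(z_9-x)(z_9-y)$, which cancels the denominators of $f_{19}$ and
$f_{69}$. The other singular factors, $f_{16}$, $f_{27}$ and $f_{48}$, belong to $M$ and
are dealt with by the induction.
\end{example}

\subsection{The value of the limit}

By Proposition \ref{regular} we may approach the origin along the $z_n$-axis. So in this
subsection we set $u_p=c_p$ for $p<n$, and write $u=u_n$. The next identity goes back to
\cite[Proposition 2.12]{N1}, and the proof is Molev's, \cite{Mo}.

\begin{lemma}[Nazarov, Molev]\label{jm}
We have $u\,E_M\,f_{n,n-1}\cdots f_{n1}=(u-X_n)E_M$.
\end{lemma}

\begin{proof}
For $k<n$ let $E_k\in\C S_k$ be the idempotent of the tableau formed by the entries
$1,\dots,k$ of $\Lambda$, with $E_0=1$. Put $Y_k=(1\,n)+\dots+(k\,n)$. We show by
induction on $k$ that
\[ u\,E_k\,f_{nk}\cdots f_{n1}=E_k(u-Y_k). \]
This is trivial for $k=0$. For $k>0$ we have $E_k=E_kE_{k-1}$ by (\ref{young}), and
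$E_{k-1}$ commutes with $f_{nk}$. So the left hand side equals $E_kf_{nk}(u-Y_{k-1})$.
Using $(k\,n)Y_{k-1}=X_k\,(k\,n)$ and $E_kX_k=c_kE_k$, this becomes
\[ E_k(u-Y_{k-1})-E_k\,\frac{u-X_k}{u-c_k}\,(k\,n)=E_k(u-Y_k). \]
Finally take $k=n-1$, and note that $Y_{n-1}=X_n$ commutes with $E_{n-1}=E_M$.
\end{proof}

The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{value}
The value at the origin in Proposition \ref{regular} is $F_\Lambda$.
\end{proposition}

\begin{proof}
Again we use induction on $n$, the case $n=1$ being trivial. By (\ref{recursion}) and the
induction hypothesis, our function restricts on the $z_n$-axis to
\[ G(u)=F_M\,f_{1n}\cdots f_{n-1,n}. \]
By Proposition \ref{regular}, $G$ is regular at $u=c_n$, and $G(c_n)$ is the value we
want. Multiply the identity of Lemma \ref{jm} on the right by $f_{1n}\cdots f_{n-1,n}$.
By (\ref{inverse}) we get $(u-X_n)G(u)=g(u)E_M$ for some scalar rational function $g$.
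Hence, by (\ref{young}),
\begin{equation}\label{expansion}
G(u)=\sum_{M\to\Gamma}\frac{g(u)}{u-c_n(\Gamma)}\,E_\Gamma .
\end{equation}
The $E_\Gamma$ are linearly independent, so the coefficient $g(u)/(u-c_n)$ of $E_\Lambda$
is regular at $u=c_n$. This forces $g(c_n)=0$. As $c_n(\Gamma)\neq c_n$ for
$\Gamma\neq\Lambda$, all the other terms vanish at $u=c_n$. Thus $G(c_n)$ is a scalar
multiple of $F_\Lambda$.

To find the scalar we compare coefficients at the identity, as in \cite{N1} and
\cite{Gr3}. A non-empty product of distinct transpositions $(p\,n)$ moves $n$, whereas
$F_M\in\C S_{n-1}$. So the identity has the same coefficient in $G(u)$ as in $F_M$,
namely $1$. This is also its coefficient in $F_\Lambda$, and therefore
$G(c_n)=F_\Lambda$.
\end{proof}

\section{Rows, columns and ribbons}

Suppose the boxes of $\lambda$ are divided into blocks in any way. Let $\cP_\Lambda$ be
the subspace on which $z_p=z_q$ whenever $p$ and $q$ share a block.

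\begin{theorem}\label{blocks}
If the blocks satisfy \textup{(a)} and \textup{(b)}, then Theorem \ref{main} holds with
$\cP_\Lambda$ in place of $\cH_\Lambda$.
\end{theorem}

\begin{proof}
Both properties survive the removal of the box containing $n$, and
$\cP_\Lambda\subset\cP_M\times\C$. Section 3 used nothing else about principal hooks.
\end{proof}

Rows satisfy (a) and (b), and so do columns. We therefore recover the row and column
fusion procedures for every standard tableau of shape $\lambda$. We may also strip off a
first row, a first column or a first hook repeatedly, in any order.

In \cite[Conjecture 5.5]{Gr3} Grime proposes a fusion procedure for certain
decompositions into ribbons, formed by joining adjacent boxes. Theorem \ref{blocks}
establishes it whenever the top left box of each $2\times2$ square is joined to another
box of that square. This is (b), while (a) holds for any ribbons. In his notation these
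are the diagrams made of squares of types $0$ to $4$. We make no claim about the rest of
the conjecture.

\section{The hook fusion procedure for Hecke algebras}

Put $\xi=q-q^{-1}$. The Hecke algebra $H_n$ over $\C(q)$ has generators
$T_1,\dots,T_{n-1}$, subject to the braid relations and $T_i^2=1+\xi T_i$. In its
standard basis $\{T_\sigma\}$, let $W_n$ be the element belonging to the longest
permutation. It is invertible and satisfies
\begin{equation}\label{longest}
W_n=T_1\cdots T_{n-1}W_{n-1},\qquad W_nT_i=T_{n-i}W_n.
\end{equation}
The Murphy elements are now $X_1=1$ and $X_{k+1}=T_kX_kT_k$. We assume the following
standard facts, \cite{DJ}; see also \cite[Section 2]{IMO}. There are pairwise orthogonal
idempotents $E_\Lambda\in H_n$ satisfying (\ref{young}), with the eigenvalue
$q^{2c_n(\Gamma)}$ in place of $c_n(\Gamma)$. The modules $H_nE_\Lambda$ are irreducible,
and two of them are isomorphic exactly when the tableaux have the same shape.

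Put $F_i(a,b)=T_i+\xi a/(b-a)$. In place of (\ref{triple}) and (\ref{inverse}) we have
\begin{align}
F_i(a,b)F_{i+1}(a,c)F_i(b,c)&=F_{i+1}(b,c)F_i(a,c)F_{i+1}(a,b),\label{qtriple}\\
F_i(a,b)F_i(b,a)&=\rho(a,b):=\frac{(a-q^2b)(a-q^{-2}b)}{(a-b)^2}.\label{qinverse}
\end{align}
Let $\Phi_n$ now be the product of the $F_{j-i}(u_i,u_j)$ over
$1\leqslant i<j\leqslant n$, in lexicographic order. Ordering first by $j$ and then by
$i$, as in \cite{Gr3}, gives the same product, because the two orders differ only on
nested pairs, whose factors commute. In particular
\begin{equation}\label{qrecursion}
\Phi_n=\Phi_{n-1}\,F_{n-1}(u_1,u_n)\cdots F_1(u_{n-1},u_n).
\end{equation}
Write $\gamma_i=q^{2c_i}$, and define $F_\Lambda(z)$ by substituting $u_i=\gamma_iz_i$ in
$\Phi_n$. We now take $\cP_\Lambda$ inside $\C(q)^n$.

\begin{theorem}\label{hecke}
Suppose the blocks satisfy \textup{(a)} and \textup{(b)}. Then the restriction of
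$F_\Lambda(z)$ to $\cP_\Lambda$ is regular at $z_1=\dots=z_n\neq0$. Its value there is the
unique scalar multiple of $E_\Lambda W_n$ whose coefficient at $W_n$ is $1$.
\end{theorem}

The value is therefore the same for hooks as for rows. It generates a left ideal
isomorphic to $H_nE_\Lambda$, so this ideal is irreducible and different shapes give
inequivalent modules. This is Grime's theorem for Hecke algebras, \cite{Gr2},
\cite[Theorem 6.2]{Gr3}, which followed Nazarov's fusion procedure for $H_n$, \cite{N2}.

\begin{proof}
The function depends only on the ratios $z_i/z_j$, so we work at $(1,\dots,1)$. We follow
the four steps of Section 3.

\emph{The residue.} Put
\[ K_a=F_1(u_a,u_{a+1})\cdots F_{n-a-1}(u_a,u_{n-1}),\qquad
   L_a=F_{n-a-1}(u_{n-1},u_n)\cdots F_1(u_{a+1},u_n), \]
and let $K_a^+$ be $K_a$ with each $F_i$ replaced by $F_{i+1}$. Applying (\ref{qtriple})
from the middle outwards gives $K_aF_{n-a}(u_a,u_n)L_a=L_{a-1}K_a^+$. Hence
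\[ \Phi_n=\prod_{a<p}^{\longrightarrow}\bigl(K_aF_{n-a}(u_a,u_n)\bigr)\cdot
   K_pF_{n-p}(u_p,u_n)L_p\cdot K^+_{p+1}\cdots K^+_{n-1}. \]
If $u_1,\dots,u_{n-1}$ are distinct, then only $F_{n-p}(u_p,u_n)$ can have a pole at
$u_n=u_p$, and its residue is the scalar $\xi u_p$. By (\ref{qinverse}) the residue of
$K_pF_{n-p}(u_p,u_n)L_p$ is $\xi u_p\prod_{p<s<n}\rho(u_p,u_s)$. This vanishes if
$u_r=q^{\pm2}u_p$ for some $p<r<n$.

\emph{Regularity.} Let $\cO$ be the ring of rational functions on $\cP_M$ that are regular
at $(1,\dots,1)$. By (\ref{qrecursion}) and induction,
$P=F_\Lambda(z)\prod_{p<n}(u_n-u_p)$ has coefficients in $\cO[z_n]$. Let $D$ be as before.
For $p\in D$, property (b) supplies an entry $r$ with $p<r<n$ and $u_r=q^{\pm2}u_p$, so $P$
vanishes at $z_n=z_p$. These roots are distinct by (a). Therefore $P$ is divisible by the
product of the factors $u_n-u_p=\gamma_n(z_n-z_p)$, $p\in D$. The remaining factors
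$u_n-u_p$ are non-zero at $(1,\dots,1)$, so $F_\Lambda(z)$ is regular at this point of
$\cP_M\times\C(q)$.

\emph{The Murphy elements.} With $E_k$ as before, the counterpart of Lemma \ref{jm} is the
following identity from \cite{IMO}:
\begin{equation}\label{qjm}
(u-1)\,E_k\,F_k(u,\gamma_k)\cdots F_1(u,\gamma_1)\,T_1\cdots T_k=E_k(u-X_{k+1}).
\end{equation}
It is trivial for $k=0$. For $k>0$ we have $E_k=E_kE_{k-1}$, and $E_{k-1}$ commutes with
$T_k$. So by induction the left hand side is
\[ E_k\Bigl(T_k+\frac{\xi u}{\gamma_k-u}\Bigr)(u-X_k)T_k
   =E_k\bigl(uT_k^2-X_{k+1}-\xi uT_k\bigr)=E_k(u-X_{k+1}). \]

\emph{The value.} By induction, setting $z_1=\dots=z_{n-1}=1$ and $u=u_n$ gives
\[ G(u)=h\,E_MW_{n-1}F_{n-1}(\gamma_1,u)\cdots F_1(\gamma_{n-1},u) \]
for some scalar $h$. Take $k=n-1$ in (\ref{qjm}) and multiply on the right by
$W_{n-1}F_{n-1}(\gamma_1,u)\cdots F_1(\gamma_{n-1},u)$. By (\ref{longest}) and
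(\ref{qinverse}) we obtain $(u-X_n)G(u)=g(u)E_MW_n$ with $g$ scalar. Thus
\[ G(u)=\sum_{M\to\Gamma}\frac{g(u)}{u-q^{2c_n(\Gamma)}}\,E_\Gamma W_n. \]
Just as for (\ref{expansion}), regularity at $u=\gamma_n$ forces $g(\gamma_n)=0$, so
$G(\gamma_n)$ is a multiple of $E_\Lambda W_n$. Finally, the indices $j-i$ in $\Phi_n$ spell
a reduced word for the longest permutation. So the coefficient of $W_n$ in $\Phi_n$ is
identically $1$, and the same holds in $G(\gamma_n)$.
\end{proof}

\end{document}
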